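\documentclass[a4paper,10pt,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\theoremstyle{plain}
\newtheorem{mainthm}{\textsc{Theorem}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\iMor}{\mathrm n_-}
\newcommand{\spfl}{\operatorname{sf}}
\newcommand{\iCLM}{\mu^{\scriptscriptstyle\mathrm{CLM}}}
\newcommand{\bb}{\mathfrak b}
\newcommand{\qq}{\mathfrak q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
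\newcommand{\cS}{\mathcal S}
\newcommand{\cY}{\mathcal Y}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Index theory for singular Lagrangian systems\\ under the Legendre condition alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a Morse Index Theorem for Sturm--Liouville systems on an arbitrary open interval, assuming only the Legendre condition. Both endpoints may be singular, the self-adjoint boundary condition is arbitrary, and zero may lie in the essential spectrum. This removes the endpoint regularity, semiboundedness and Fredholm hypotheses from a theorem of Hu, Portaluri and Wu.

Their formula does not survive unchanged. One has to count focal points of Jacobi fields that need not be square integrable, and to add a term carried by the singular endpoint itself. We compute this term as a triple index and show that its optimal bound, for systems of size $n$, is $n-1$.

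Finally, we prove the spectral flow formula for gap-continuous paths of Fredholm realizations with no assumption on the minimal operators, whose deficiency indices may jump.
\end{abstract}

\tableofcontents

\section{Introduction}

The Morse Index Theorem computes the index of a second variation from its Jacobi fields. Hu, Portaluri and Wu \cite[Theorem 2]{HPW25} extended it to Sturm--Liouville systems on an interval $(a,b)$ with a singular endpoint $a$. For a self-adjoint condition $\Lambda_a$ at $a$ and the Dirichlet condition $\Lambda_D$ at $b$, they proved that
\begin{equation}\label{eq:HPW}
\iMor(L_{\Lambda_a\oplus\Lambda_D})=\sum_{\sigma\in(a,b)}\dim\ker L_{(a,\sigma),\Lambda_a\oplus\Lambda_D}.
\end{equation}
Their hypotheses are that $b$ is regular (H1), and that the minimal operator is bounded below (H3) and Fredholm (H4). Under the same hypotheses they compare boundary conditions through the triple index \cite[Theorem 6.1]{HPW25}. Their main tool is a spectral flow formula for families with fixed minimal domain \cite[Theorem 1]{HPW25}.

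Condition (H4) excludes all problems in which zero is the bottom of the essential spectrum, such as parabolic and hyperbolic motions in the $N$-body problem. We have two objectives.
\begin{enumerate}
\item[(O1)] To compute the Morse index of every self-adjoint realization, with none of (H1), (H3), (H4).
\item[(O2)] To prove the spectral flow formula under the conditions needed to define the spectral flow, together with continuity of the coefficients near one interior point.
\end{enumerate}

Without (H4), Equation~\eqref{eq:HPW} fails for two reasons. The first is familiar. For $-u''+Vu$ on $(-\infty,0)$ with $V$ compactly supported, the right-hand side vanishes however deep the well is. One should count instead the zeros of the \emph{principal solution}, which is not in $L^2$. Principal solutions go back to Morse and Leighton \cite{ML36} and, for systems, to Hartman \cite{Har57} and Reid \cite{Rei58}; see \cite{SSH19} for their focal points. The second reason occurs only for systems and, to our knowledge, has not been observed before. A finite part of the index may be present in \emph{every} neighbourhood of $a$, and then no count of focal points can detect it.

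The closest results besides \cite{HPW25} are the following. Howard and Sukhtayev \cite{HS22} count eigenvalues of singular Hamiltonian systems in intervals whose closure avoids the essential spectrum. Ou and Zhang \cite{OZ26} prove index theorems on the line and on half-lines for asymptotically hyperbolic systems. Without hyperbolicity they identify the Dirichlet index with the limit of the indices of truncations. Berkolaiko, Cox, Latushkin and Sukhtaiev \cite{BCLS}, following Derkach and Malamud \cite{DM91}, express the Morse index of the extensions of an abstract nonnegative operator as a triple index. Finally, \cite[Theorem B]{HPW26} gives a spectral flow formula with two singular endpoints and varying domains, provided the minimal operators are gap-continuous.

\subsection{Highlights and Main Results}

Let $-\infty\le a<b\le\infty$. In $L^2((a,b),\R^n)$ we consider
\[
lu=-(u^{[1]})'+Q^Tu'+Ru,\qquad u^{[1]}:=Pu'+Qu,
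\]
where $P$ and $R$ are symmetric. We use two conditions.
\begin{itemize}
\item[(C)] $P$ is invertible a.e., and $P^{-1}$, $P^{-1}Q$, $R-Q^TP^{-1}Q$ belong to $L^1_{\rm loc}(a,b)$.
\item[(L)] $P(t)>0$ a.e.\ ({\sc Legendre condition}).
\end{itemize}
Condition (C) makes the initial value problem well posed. For continuous coefficients, (L) is necessary for the index to be finite. We set
\[
j_tu=(u^{[1]}(t),u(t)),\qquad \Omega\big((p,x),(p',x')\big)=\ip p{x'}-\ip x{p'},\qquad [u,v](t)=\Omega(j_tu,j_tv),
\]
and we write $\Lambda_D=\R^n\times(0)$.

We recall the standard operator theory under (C); see \cite{Wei87}. The minimal operator $L$ is the closure of the restriction of the maximal operator $L^*$ to compactly supported functions. Arbitrary Cauchy data at two interior points can be joined within the maximal domain ({\sc patching}). Hence
\[
\dom L^*/\dom L=\beta_a\oplus\beta_b,
\]
where the boundary data $\tau_af\in\beta_a$ and $\tau_bf\in\beta_b$ depend only on the germs of $f$ at $a$ and at $b$. These spaces carry the symplectic forms $-[f,g](a^+)$ and $[f,g](b^-)$. We have $\dim\beta_a=2d_a$ with $0\le d_a\le n$. The case $d_a=0$ is {\sc limit point}. The case $d_a=n$ is {\sc limit circle}, and then all solutions of $ly=0$ are in $L^2$ near $a$. The self-adjoint realizations $L_\Lambda$ correspond to the Lagrangian subspaces $\Lambda\subset\beta_a\oplus\beta_b$. For a subinterval $J$ we write $L_J$ and $L_{J,\Lambda}$. An interior point $c$ contributes the boundary datum $j_cf$, with the form $\Omega$ if it is a right endpoint and $-\Omega$ if it is a left one.

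Let $\cS$ be the space of all {\sc Jacobi fields}, that is, solutions of $ly=0$, with the constant symplectic form $[y,z]$. For a Lagrangian subspace $\cY\subset\cS$ we put
\[
m_\cY(t)=\dim\{y\in\cY: y(t)=0\},
\]
and we call $t$ a {\sc focal point} of $\cY$ if $m_\cY(t)>0$. The endpoint $a$ is {\sc nonoscillatory} if $L_{(a,c)}\ge0$ for some $c$, and likewise for $b$. Such endpoints have {\sc Friedrichs conditions} $F_a\subset\beta_a$ and $F_b\subset\beta_b$, which equal $\Lambda_D$ in the regular case (Lemma~\ref{lem:friedrichs}).

A Jacobi field that is not in $L^2$ has no boundary datum. We attach data to it through Palais--Smale sequences.

\begin{defn}\label{def:R}
Let $a$ be nonoscillatory and let $c\in(a,b)$. The {\sc threshold relation} $\cR_a\subset\beta_a\oplus\cS$ consists of the pairs $(\xi,y)$ for which there are $g_k\in\dom L_{(a,c)}^*$ with
\[
\tau_ag_k=\xi,\qquad j_cg_k=j_cy,\qquad \|lg_k\|\to0,\qquad \sup_k|\ip{lg_k}{g_k}|<\infty .
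\]
For a Lagrangian subspace $\Lambda_a\subset\beta_a$ we set
\[
\cY_a(\Lambda_a)=\{y:(\xi,y)\in\cR_a\text{ for some }\xi\in\Lambda_a\},\qquad N_a=\{\xi:(\xi,0)\in\cR_a\},
\]
and $\cP_a=\cY_a(F_a)$. The same definitions are made at $b$.
\end{defn}

We shall see that $\cR_a$ is Lagrangian and independent of $c$. Hence $\cY_a(\Lambda_a)$ is Lagrangian and $N_a$ is isotropic. We therefore need the triple index with an isotropic first argument. Let $\Lambda,F$ be Lagrangian and $N$ isotropic in a symplectic space with form $\omega$. Put $\qq[\ell+r]=\omega(\ell,r)$ for $\ell\in\Lambda$, $r\in F$, and define
\begin{equation}\label{eq:iota}
\iota(N,\Lambda,F):=\mathrm n_{\ge0}\big(\qq|_{N\cap(\Lambda+F)}\big)-\dim(N\cap\Lambda).
\end{equation}
Here $\mathrm n_{\ge0}$ is the largest dimension of a subspace on which the form is nonnegative. For Lagrangian $N$ this is the usual triple index (Appendix~\ref{app}).

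\begin{mainthm}[Singular Morse Index Theorem]\label{thm:morse}
Assume {\rm(C)} and {\rm(L)}.
\begin{enumerate}
\item[\rm(i)] If an endpoint is oscillatory, then every realization has infinite Morse index, and every Lagrangian $\cY\subset\cS$ has infinitely many focal points.
\item[\rm(ii)] If both endpoints are nonoscillatory, then for every Lagrangian $\Lambda_a\subset\beta_a$,
\[
\iMor(L_{\Lambda_a\oplus F_b})=\iota(N_a,\Lambda_a,F_a)+\sum_{t\in(a,b)}m_{\cY_a(\Lambda_a)}(t)<\infty .
\]
\item[\rm(iii)] In the same case, $\cC=\{(\xi,\xi'):(\xi,y)\in\cR_a\text{ and }(\xi',y)\in\cR_b\text{ for some }y\in\cS\}$ is Lagrangian. For every Lagrangian $\Lambda\subset\beta_a\oplus\beta_b$, separated or not,
\[
\iMor(L_\Lambda)=\sum_{t\in(a,b)}m_{\cP_a}(t)+\iota(\cC,\Lambda,F_a\oplus F_b).
\]
\end{enumerate}
\end{mainthm}

We call $\iota(N_a,\Lambda_a,F_a)$ the {\sc endpoint index}. The next result describes $\cR_a$ without sequences and bounds the endpoint index. Take any Lagrangian $\cY\subset\cS$ without focal points in some $(a,c]$; one exists whenever $a$ is nonoscillatory. Let $X$ be a matrix whose columns form a basis of $\cY$, and put
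\begin{equation}\label{eq:D}
S=X^{[1]}X^{-1},\qquad Du=u^{[1]}-Su,\qquad e[u]=\int_a^c\ip{P^{-1}Du}{Du}\,dt.
\end{equation}
A pair $(f,z)\in\dom L^*_{(a,c)}\times\cS$ is {\sc compatible} if $e[f-z]<\infty$. As in \cite{Har57,Rei58}, $\cY$ is {\sc principal} at $a$ if $\int_a^c|P^{-1/2}X^{-T}p|^2dt=\infty$ for all $p\ne0$.

\begin{mainthm}\label{thm:structure}
Assume {\rm(C)} and {\rm(L)}, and let $a$ be nonoscillatory.
\begin{enumerate}
\item[\rm(a)] $(\tau_ag,y)\in\cR_a$ if and only if $(g,y)$ is compatible and
\begin{equation}\label{eq:limit}
\lim_{t\to a^+}\big\{\ip{D(g-y)}{f}-\ip{g-y}{Dz}\big\}(t)=0\quad\text{for all compatible }(f,z).
\end{equation}
\item[\rm(b)] $\cP_a$ is the unique principal subspace at $a$.
\item[\rm(c)] If $L_{(a,c)}$ is Fredholm, or if $a$ is limit circle, then $\cR_a=\{(\tau_ay,y):y\in\cS\cap L^2(a,c)\}$ and $N_a=0$. If $a$ is limit point, then $\cR_a=0\oplus\cP_a$.
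\item[\rm(d)] We have $\max_{\Lambda_a}\iota(N_a,\Lambda_a,F_a)=\dim N_a\le n-1$. For every $n$ there is a system with polynomial coefficients whose endpoint index takes all the values $0,\dots,n-1$.
\end{enumerate}
\end{mainthm}

Under (H4) the truncations $L_{(a,c)}$ are Fredholm \cite[Section 5]{HPW25}. So, by (c), Theorem~\ref{thm:morse} reduces to Equation~\eqref{eq:HPW} and to \cite[Theorem 6.1]{HPW25} under their hypotheses. By (d), focal points alone give the index for all $\Lambda_a$ exactly when $N_a=0$.

We turn to (O2), where (L) is not needed. For $s\in[0,1]$ let $l_s$ satisfy (C), and let $T_s$ be a self-adjoint realization of $l_s$, with boundary condition $\Lambda_s$. Fix $c\in(a,b)$. Let
\[
\cM_s\subset(\R^{2n}\oplus\R^{2n},\Omega\oplus-\Omega)
\]
be the set of pairs $(j_cu_-,j_cu_+)$, where $u_-\in L^2(a,c)$ and $u_+\in L^2(c,b)$ solve $l_su_\pm=0$ and $(\tau_au_-,\tau_bu_+)\in\Lambda_s$. Let $\Delta$ be the diagonal.

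\begin{mainthm}[Spectral Flow Formula]\label{thm:sf}
Assume that the three coefficients in {\rm(C)} depend continuously on $s$ in $L^1(K)$, for one compact interval $K$ with $c$ in its interior. If $s\mapsto T_s$ is a gap-continuous path of Fredholm operators, then $s\mapsto\cM_s$ is a continuous Lagrangian path and
\[
\spfl(T_s,s\in[0,1])=-\iCLM(\Delta,\cM_s,\Omega\oplus-\Omega,s\in[0,1]).
\]
\end{mainthm}

The conventions for $\spfl$ and $\iCLM$ are those of \cite{HPW25}. All paths covered by \cite[Theorem 1]{HPW25} or \cite[Theorem B(iii)]{HPW26} satisfy these hypotheses. The converse is false, since here the limit point/limit circle type may change with $s$ (Remark~\ref{rem:bessel}).

Section~\ref{sec:abstract} contains the abstract tools and Section~\ref{sec:jacobi} applies them to $l$. Theorems~\ref{thm:morse} and~\ref{thm:structure} are proved in Sections~\ref{sec:morse}--\ref{sec:example}, and Theorem~\ref{thm:sf} in Section~\ref{sec:sf}.

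\section{An abstract Morse index formula}\label{sec:abstract}

Let $A$ be a closed, densely defined, symmetric operator in a real Hilbert space. Let $\tau:\dom A^*\to\beta:=\dom A^*/\dom A$ be the quotient map, and put
\begin{equation}\label{eq:green}
\bb(f,g)=\ip{A^*f}{g},\qquad \omega(\tau f,\tau g)=\bb(g,f)-\bb(f,g).
\end{equation}
For an isotropic $I\subset\beta$, let $A_I$ be the restriction of $A^*$ to $\tau^{-1}(I)$. It is symmetric with boundary space $I^\omega/I$, and it is self-adjoint when $I$ is Lagrangian. We write $\iMor(A_I)$ for the index of $\bb$ on $\dom A_I$. In the self-adjoint case this is the dimension of the negative spectral subspace.

We call $A$ {\sc admissible} if $\dim\beta$ and $\iMor(A)$ are finite. Then every $A_I$ is admissible. In particular, the self-adjoint extensions have finite negative spectrum, so $A$ is bounded below. Its Friedrichs extension $A_F$ has $\dom A$ as a form core, whence $\iMor(A_F)=\iMor(A)$.

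We say that a sequence $(g_k)$ in $\dom A^*$ {\sc represents} $\xi\in\beta$ if $\tau g_k=\xi$ for all $k$ and $\bb(g_k,g_k)$ is bounded. Let $F(A)$ be the set of $\xi$ represented by a sequence with $g_k\to0$. Let $C(A)$ be the set of $\xi$ represented by a sequence with $A^*g_k\to0$.

\begin{thm}\label{thm:abstract}
Let $A$ be admissible. Then $F(A)=\tau(\dom A_F)$ and $C(A)=\lim_{\lambda\uparrow0}\tau\ker(A^*-\lambda)$. Both are Lagrangian, and for every Lagrangian $\Lambda$,
\[
\iMor(A_\Lambda)=\iMor(A)+\iota\big(C(A),\Lambda,F(A)\big).
\]
\end{thm}

For $A\ge0$, $C(A)$ gives the Krein--von Neumann extension, whose description by sequences is due to Ando and Nishio \cite{AN70}, and the formula is that of \cite{DM91,BCLS}. We give a variational proof because its ingredients are what we need to compute the endpoint index.

\subsection{The energy space}

\begin{lem}\label{lem:energy}
There are a Hilbert space $(\cH,\ip\cdot\cdot_*)$ and a linear map $\dom A^*\to\cH$, continuous in the graph norm and with dense range, with the following properties.
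\begin{enumerate}
\item[\rm(a)] $\tau$ and $\bb$ extend continuously to $\cH$, and $\bb=\ip\cdot\cdot_*+\mathfrak k$ with $\mathfrak k$ of finite rank.
\item[\rm(b)] For every subspace $I\subset\beta$, the set $\{g\in\dom A^*:\tau g\in I\}$ has dense image in $\cH_I:=\{x\in\cH:\tau x\in I\}$.
\item[\rm(c)] If $\tau g_k$ is bounded, $\bb(g_k,g_k)$ is bounded above, and $\bb(g_k,f)$ is bounded for each $f\in\dom A^*$, then $(g_k)$ is bounded in $\cH$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $G\subset\dom A$ be a negative subspace of maximal dimension, and let $V$ be its $\bb$-orthogonal complement in $\dom A$. Then $\bb\ge0$ on $V$, and $\dom A^*=V\oplus U$ with $U\supset G$ finite dimensional. Choose a basis $(u_i)$ of $U$ and set
\[
\|v+u\|_*^2=\bb(v,v)+\sum_i\bb(v,u_i)^2+\|u\|^2\qquad(v\in V,\ u\in U).
\]
Let $\cH$ be the completion of the quotient by the null vectors. Since $\tau v=0$, we have $\bb(v,u)=\bb(u,v)$. So $\bb-\ip\cdot\cdot_*$ is a bilinear expression in $u$ and the numbers $\bb(v,u_i)$, all of which are controlled by $\|v+u\|_*$. Together with $\tau(v+u)=\tau u$, this gives (a) and (b).

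The map $g\mapsto(\tau g,\bb(g,\cdot)|_G)$ vanishes on $V$. It is injective on $U$, because $U\cap\dom A=G$. Hence $u$ depends continuously on $g=v+u$ in the graph norm, and so does the image of $g$ in $\cH$. In the situation of (c), write $g_k=v_k+w_k$ with $v_k\in V$ and $w_k\in U$. The same observation bounds $w_k$. It follows that $\bb(v_k,u_i)$ is bounded, and then that $\bb(v_k,v_k)$ is bounded.
\end{proof}

By (b), $\iMor(A_I)$ is the index of $\bb$ on $\cH_I$ for each isotropic $I$. We introduce the left and right kernels
\[
\cK_l=\{x\in\cH:\bb(x,\cH)=0\},\qquad \cK_r=\{x\in\cH:\bb(\cH,x)=0\}.
\]

\begin{lem}\label{lem:kernels}
We have $F(A)=\tau\cK_r=\tau(\dom A_F)$ and $C(A)=\tau\cK_l=\lim_{\lambda\uparrow0}\tau\ker(A^*-\lambda)$. These subspaces are Lagrangian.
\end{lem}

\begin{proof}
By Equation~\eqref{eq:green}, $\tau\cK_l$ and $\tau\cK_r$ are isotropic. Let $(g_k)$ represent $\xi$. If $A^*g_k\to0$, then $\bb(g_k,f)\to0$ for all $f\in\dom A^*$. By Lemma~\ref{lem:energy}(c), a subsequence converges weakly in $\cH$, and its limit lies in $\cK_l$. Thus $C(A)\subset\tau\cK_l$. If $g_k\to0$, then $\bb(f,g_k)\to0$ and $\bb(g_k,f)$ is bounded by Equation~\eqref{eq:green}. In the same way we get $F(A)\subset\tau\cK_r$. It remains to find Lagrangian subspaces inside $F(A)$ and $C(A)$.

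If $f\in\dom A_F$, choose $f_k\in\dom A$ converging to $f$ in the form norm. The sequence $f-f_k$ shows that $\tau f\in F(A)$.

Every $\lambda<0$ close to $0$ is in the resolvent set of $A_F$. Hence $\dom A^*=\dom A_F\oplus\ker(A^*-\lambda)$, and the isotropic space $\tau\ker(A^*-\lambda)$ is Lagrangian. Let $C_*$ be a limit of these spaces along a sequence $\lambda_k\uparrow0$, and let $\xi\in C_*$. Choose $h_k\in\ker(A^*-\lambda_k)$ with $\tau h_k\to\xi$, and put $\mu_k=\|A^*h_k\|$. Then
\[
\bb(h_k,h_k)=-\mu_k^2/|\lambda_k|\le0 .
\]
By Lemma~\ref{lem:energy}(c), $h_k/(1+\mu_k)$ is bounded in $\cH$. So $\mu_k^2\le\mathrm{const}\,|\lambda_k|(1+\mu_k)^2$, which forces $\mu_k\to0$. Thus $h_k$ is bounded in $\cH$. Choose $w_k\to0$ in $U$ with $\tau w_k=\xi-\tau h_k$. The sequence $h_k+w_k$ shows that $\xi\in C(A)$.

So every limit point $C_*$ equals $C(A)$, and the limit exists by compactness of the Lagrangian Grassmannian.
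\end{proof}

\subsection{Proof of the abstract formula}

Write $C=C(A)$ and $F=F(A)$. Let $\cH_0=\ker\tau$ and $\cH_0^\bb=\{x\in\cH:\bb(x,\cH_0)=0\}$. For $x\in\cH_0^\bb$ we define $\eta(x),\theta(x)\in\beta$ by
\begin{equation}\label{eq:eta}
\bb(x,\cdot)=-\omega(\eta(x),\tau\,\cdot),\qquad\theta(x)=\tau x-\eta(x).
\end{equation}

\begin{lem}\label{lem:theta}
The map $(\theta,\eta)$ sends $\cH_0^\bb$ onto $C\times F$, and $\bb(x,x)=-\omega(\tau x,-\eta(x))$.
\end{lem}

\begin{proof}
Let $x_l\in\cK_l$ and $x_r\in\cK_r$. By Equation~\eqref{eq:green}, both belong to $\cH_0^\bb$, with images $(\tau x_l,0)$ and $(0,\tau x_r)$. So the range contains $C\times F$. For any $x\in\cH_0^\bb$,
\[
0=\bb(x,x_r)=-\omega(\eta(x),\tau x_r),\qquad 0=\bb(x_l,x)=\omega(\theta(x),\tau x_l).
\]
Hence $\eta(x)\in F^\omega=F$ and $\theta(x)\in C^\omega=C$. The last identity is Equation~\eqref{eq:eta} evaluated at $x$.
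\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abstract}]
On $\cH_\Lambda$ the form $\bb$ is symmetric and Fredholm with finite index, and $\cH_0$ is closed and of finite codimension. Let $\operatorname{rad}$ denote the radical of $\bb$ on $\cH_\Lambda$. The standard formula for the index of a restriction \cite[Theorem 3.1]{HWY20} reads
\[
\iMor(\bb|_{\cH_\Lambda})=\iMor(\bb|_{\cH_0})+\iMor(\bb|_{\cH_\Lambda\cap\cH_0^\bb})+\dim\frac{\cH_0\cap\cH_0^\bb}{\cH_0\cap\operatorname{rad}} .
\]
By Lemma~\ref{lem:theta}, $\theta$ maps $\cH_\Lambda\cap\cH_0^\bb$ onto $C\cap(\Lambda+F)$, and $\bb(x,x)=-\qq[\theta(x)]$ there. So the second term is $\mathrm n_+(\qq|_{C\cap(\Lambda+F)})$. Also, $\eta$ maps $\cH_0\cap\cH_0^\bb$ onto $C\cap F$, and $x\in\operatorname{rad}$ exactly when $\eta(x)\in\Lambda$. So the third term is $\dim(C\cap F)-\dim(C\cap F\cap\Lambda)$. We conclude by Lemma~\ref{lem:triple}(b).
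\end{proof}

\begin{lem}\label{lem:reduction}
For admissible operators, $C(A\oplus A')=C(A)\oplus C(A')$. If $I\subset\beta$ is isotropic, then $C(A_I)$ is the image of $C(A)\cap I^\omega$ in $I^\omega/I$. The same statements hold for $F$.
\end{lem}

\begin{proof}
In each case, representing sequences show that the second space is contained in the first. Both spaces are Lagrangian.
\end{proof}

\section{Jacobi fields and boundary data}\label{sec:jacobi}

From here to Section~\ref{sec:example} we assume (C) and (L).

\subsection{Lagrangian subspaces without focal points}

Let $\cY\subset\cS$ be Lagrangian and without focal points in an interval $J$. Every point of $(a,b)$ is interior to such an interval, for a suitable $\cY$. Define $X,S,D$ on $J$ as in Equation~\eqref{eq:D}; the matrix $S$ is symmetric. The entries of $X^TDu$ are the brackets of $u$ with the columns of $X$. The Lagrange identity and a direct computation give
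\begin{equation}\label{eq:factor}
(X^TDu)'=-X^Tlu,\qquad (X^{-1}v)'=X^{-1}P^{-1}Dv .
\end{equation}
From these we obtain Picone's identity
\begin{equation}\label{eq:picone}
\ip{Du}{v}'=\ip{P^{-1}Du}{Dv}-\ip{lu}{v}.
\end{equation}
In particular $L_J\ge0$. Moreover, for $c\in J$, the Jacobi fields on $J$ are
\begin{equation}\label{eq:fields}
y=X(\zeta+M(t)p),\qquad Dy=X^{-T}p,\qquad M(t)=\int_c^tX^{-1}P^{-1}X^{-T},
\end{equation}
with $\zeta,p\in\R^n$. By (L), $M$ is strictly increasing.

\begin{lem}\label{lem:isolated}
The focal points of a Lagrangian $\cY'\subset\cS$ do not accumulate in $(a,b)$.
\end{lem}

\begin{proof}
Work in an interval $J$ as above, where $[y,y']=\ip p{\zeta'}-\ip\zeta{p'}$. Let $\Pi$ be the space of the vectors $p$ of the elements of $\cY'$. Since $\cY'$ is isotropic, $\Sigma(p,p')=\ip\zeta{p'}$ is a well-defined symmetric form on $\Pi$. If $0\ne y\in\cY'$ vanishes at $t$, then $p\ne0$ lies in the radical of $\Sigma+M(t)|_\Pi$. This strictly increasing family is degenerate for at most $n$ values of $t$.
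\end{proof}

\subsection{The truncated operators}

Let $J=(\alpha,\gamma)\subset(a,b)$, and suppose that each endpoint of $J$ is interior or nonoscillatory. We can cut $J$ into finitely many intervals with nonnegative minimal operators. The domain of their direct sum has finite codimension in $\dom L_J$. Hence $L_J$ is admissible.

\begin{lem}\label{lem:friedrichs}
There are Lagrangian subspaces $F_a,F_b$, independent of $J$, such that $F(L_J)=F_\alpha\oplus F_\gamma$, where $F_t=\Lambda_D$ for interior $t$.
\end{lem}

\begin{proof}
Suppose first that $\overline J\subset(a,b)$ is compact and that some $\cY$ has no focal points in $\overline J$. By Equations~\eqref{eq:factor} and~\eqref{eq:picone} and the Cauchy--Schwarz inequality, $\max|v|^2\le\mathrm{const}\,\ip{lv}v$ on $\dom L_J$. So functions in the Friedrichs domain vanish at both ends, and $F(L_J)=\Lambda_D\oplus\Lambda_D$.

Next, let $J'\subset J$ have the same left endpoint. If $(\xi,0)\in F(L_{J'})$, then $(\xi,0)\in F(L_J)$, since representing sequences can be extended by zero. The same holds on the right. Therefore $F(L_{(a,c)})$ contains $0\oplus\Lambda_D$. Being Lagrangian, it has the form $F_a\oplus\Lambda_D$. Extension by zero shows that $F_a$ does not depend on $c$. We treat $b$ in the same way, and one more extension by zero gives the formula for every $J$.
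\end{proof}

If the coefficients in (C) are integrable up to a finite endpoint, we can continue them beyond it. So the Friedrichs condition at a regular endpoint is $\Lambda_D$.

For interior $c<c'$, constant sequences and a dimension count give $C(L_{(c,c')})=\{(j_cy,j_{c'}y):y\in\cS\}$. Definition~\ref{def:R} says precisely that
\begin{equation}\label{eq:CR}
C(L_{(a,c)})=\{(\xi,j_cy):(\xi,y)\in\cR_a\}.
\end{equation}
So $\cR_a$ is Lagrangian in $\beta_a\oplus\cS$, of dimension $d_a+n$. Now $L_{(a,c')}=(L_{(a,c)}\oplus L_{(c,c')})_I$, where $I$ is the diagonal in the two copies of $\R^{2n}$ at $c$. By Lemma~\ref{lem:reduction}, $\cR_a$ does not depend on $c$. The same lemma gives
\begin{equation}\label{eq:CY}
C(L_{(a,c),\Lambda_a\oplus0})=j_c\cY_a(\Lambda_a),\qquad F(L_{(a,c),\Lambda_a\oplus0})=\Lambda_D .
\end{equation}
In particular, $\cY_a(\Lambda_a)$ is Lagrangian.

\section{The Morse Index Theorem for singular Sturm--Liouville operators}\label{sec:morse}

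Let $a$ be nonoscillatory and fix $\Lambda_a$. We write $m=m_{\cY_a(\Lambda_a)}$ and
\[
\nu(\sigma):=\iMor(L_{(a,\sigma),\Lambda_a\oplus\Lambda_D})=\iMor(L_{(a,\sigma),\Lambda_a\oplus0})<\infty .
\]
The second equality follows from Equation~\eqref{eq:CY}.

\subsection{The contribution of the focal points}

\begin{lem}\label{lem:jump}
If $a<c<\sigma<b$ and $m(c)=0$, then $\nu(\sigma)=\nu(c)+\sum_{c<t<\sigma}m(t)$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:isolated}, we can subdivide $[c,\sigma]$ at points where $m=0$. So we may assume that some auxiliary Lagrangian subspace has no focal points in $[c,\sigma]$. We use Equation~\eqref{eq:fields} for it, with $X(c)$ the identity. Set
\[
A=L_{(a,c),\Lambda_a\oplus0}\oplus L_{(c,\sigma),0\oplus\Lambda_D}.
\]
Its boundary space is $(\R^{2n}\oplus\R^{2n},\Omega\oplus-\Omega)$, and $A_\Delta=L_{(a,\sigma),\Lambda_a\oplus\Lambda_D}$. We have $F(A)=\Lambda_D\oplus\Lambda_D$. Since $L_{(c,\sigma)}\ge0$, we get $\iMor(A)=\iMor(A_F)=\nu(c)$.

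As $m(c)=0$, we can write $j_c\cY_a(\Lambda_a)=\{(S_-\zeta,\zeta)\}$ with $S_-$ symmetric. The Jacobi fields vanishing at $\sigma$ have data $(S_+\zeta,\zeta)$ at $c$, where $S_+=S(c)-M(\sigma)^{-1}$. By Lemma~\ref{lem:reduction}, $C(A)$ is the direct sum of these two spaces. So $C(A)\cap F(A)=0$, and $C(A)\cap(\Delta+F(A))$ consists of the vectors
\[
\big((S_-\zeta,\zeta),(S_+\zeta,\zeta)\big)=\big((S_+\zeta,\zeta),(S_+\zeta,\zeta)\big)+\big(((S_--S_+)\zeta,0),0\big).
\]
On them $\qq=-\ip{(S_--S_+)\zeta}\zeta$. Theorem~\ref{thm:abstract} yields
\[
\nu(\sigma)-\nu(c)=\iMor(\Gamma(\sigma)),\qquad\Gamma(t):=S_--S(c)+M(t)^{-1}.
\]
The eigenvalues of $\Gamma(t)$ are continuous and strictly decreasing, and they tend to $+\infty$ as $t\downarrow c$. By Equation~\eqref{eq:fields}, $\dim\ker\Gamma(t)=m(t)$. The claim follows.
\end{proof}

Since $\nu(\sigma)$ is finite and $\nu(c)\ge0$, there are only finitely many focal points in $(a,\sigma)$. Hence $\nu$ is equal to a constant $\kappa$ near $a$, and
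\begin{equation}\label{eq:nu}
\nu(\sigma)=\kappa+\sum_{a<t<\sigma}m(t)\qquad(a<\sigma<b).
\end{equation}

\subsection{The contribution of the endpoint}

\begin{prop}\label{prop:kappa}
$\kappa=\iota(N_a,\Lambda_a,F_a)$.
\end{prop}

\begin{proof}
Choose $c$ so close to $a$ that $L_{(a,c)}\ge0$ and $m=0$ on $(a,c]$.

\emph{Lower bound.} The operator $L_{(a,c),0\oplus\Lambda_D}$ has index zero. Theorem~\ref{thm:abstract} and Lemma~\ref{lem:reduction} give
\[
\kappa=\iota(C_c,\Lambda_a,F_a),\qquad C_c:=\{\xi:(\xi,y)\in\cR_a\text{ for some }y\text{ with }y(c)=0\}.
\]
We have $N_a\subset C_c$. Also $C_c\cap\Lambda_a=N_a\cap\Lambda_a$, because $m(c)=0$. By Equation~\eqref{eq:iota}, $\kappa\ge\iota(N_a,\Lambda_a,F_a)$.

\emph{Upper bound.} Let $\cH$ be the energy space of $L_{(a,c)}$, and identify $\beta_a$ with $\beta_a\oplus0$. Let $\mathcal O$ be the space of functions in $\dom L^*_{(a,c)}$ that vanish near $a$. It is dense in $\cH_{0\oplus\R^{2n}}$, by patching and Lemma~\ref{lem:energy}. Consider
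\[
\mathcal V=\{x\in\cH_{\Lambda_a}:\bb(x,\mathcal O)=0\}\subset\cH_0^\bb .
\]
For $x\in\mathcal V$, the vector $\eta(x)$ is $\omega$-orthogonal to $0\oplus\R^{2n}$, so it lies in $\beta_a$. By Lemmas~\ref{lem:theta} and~\ref{lem:friedrichs} and Equation~\eqref{eq:CR},
\begin{equation}\label{eq:V}
\eta(x)\in F_a,\qquad\theta(x)\in N_a\cap(\Lambda_a+F_a),\qquad\qq[\theta(x)]=-\bb(x,x).
\end{equation}
Let $Z=\{x\in\mathcal V:\theta(x)\in\Lambda_a\}$, a closed subspace. For $x\in Z$ we have $\eta(x)\in\Lambda_a$. Thus $Z$ lies in the radical of $\bb$ on $\cH_{\Lambda_a}$.

Take $\sigma_k\downarrow a$ in $(a,c)$. Since $\nu(\sigma_k)=\kappa$, there is a negative subspace of $\cH_{\Lambda_a}$ of dimension $\kappa$ made of functions that vanish on $[\sigma_k,c)$. Let $W_k$ be its projection onto $Z^\perp$, the orthogonal complement of $Z$ for $\ip\cdot\cdot_*$. This changes each vector by an element of $Z$. Hence $W_k\subset\cH_{\Lambda_a}$ is still negative and of dimension $\kappa$. Moreover, for each $f\in\mathcal O$ we have $\bb(W_k,f)=0$ when $k$ is large.

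Choose linear isometries $\Phi_k:\R^\kappa\to W_k$. Along a subsequence they converge weakly to a linear map $\Phi:\R^\kappa\to\mathcal V\cap Z^\perp$. For a unit vector $v$, Lemma~\ref{lem:energy}(a) gives $1+\mathfrak k(\Phi_kv,\Phi_kv)<0$. Since $\mathfrak k$ has finite rank, $\mathfrak k(\Phi v,\Phi v)\le-1$. Therefore $\Phi v\ne0$. As $\|\Phi v\|_*\le1$, we also get $\bb(\Phi v,\Phi v)\le0$.

Since $\Phi v\notin Z$, we have $\theta(\Phi v)\notin\Lambda_a$. By Equation~\eqref{eq:V}, $\theta\Phi(\R^\kappa)$ is then a $\kappa$-dimensional subspace of $N_a\cap(\Lambda_a+F_a)$ on which $\qq\ge0$, and it meets $N_a\cap\Lambda_a$ trivially. The latter space lies in the radical of $\qq$ by Lemma~\ref{lem:triple}(a). So $\mathrm n_{\ge0}(\qq|_{N_a\cap(\Lambda_a+F_a)})\ge\kappa+\dim(N_a\cap\Lambda_a)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:morse}(i) and (ii)]
Suppose that $a$ is oscillatory; the case of $b$ is the same. Each interval $(a,c)$ contains the support of some $v\in\dom L$, compactly supported, with $\ip{lv}v<0$. Infinitely many such functions can be chosen with disjoint supports, so all realizations have infinite index. A Lagrangian subspace with finitely many focal points would give $L_{(a,c)}\ge0$ for some $c$, by Equation~\eqref{eq:picone}. This proves (i).

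For (ii), Lemmas~\ref{lem:reduction} and~\ref{lem:friedrichs} show that $L_{\Lambda_a\oplus F_b}$ is the Friedrichs extension of the admissible operator $L_{\Lambda_a\oplus0}$. So the two have the same finite index. Functions vanishing near $b$ are dense in $\dom L_{\Lambda_a\oplus0}$ for the graph norm. Hence this index is $\sup_\sigma\nu(\sigma)$. Now apply Equation~\eqref{eq:nu} and Proposition~\ref{prop:kappa}.
\end{proof}

\section{An explicit description of the threshold relation}\label{sec:explicit}

In this section we prove Theorem~\ref{thm:structure}, apart from the example in (d). Let $e(\cdot,\cdot)$ be the bilinear form of $e$. By Equation~\eqref{eq:picone},
\begin{equation}\label{eq:compact}
e(v,f)=\ip{lv}f,\qquad e(v,z)=0
\end{equation}
whenever $v\in\dom L_{(a,c)}$ has compact support, $f\in\dom L^*_{(a,c)}$ and $z\in\cS$.

\begin{proof}[Proof of (a)]
Let $(\tau_ag,y)\in\cR_a$, with a sequence $(g_k)$ as in Definition~\ref{def:R}. The conditions to be proved involve only the germ of $g$ at $a$, so we may assume that $j_cg=j_cy$. Put $v=g-y$ and $v_k=g-g_k\in\dom L_{(a,c)}$. Then $lv_k\to lv$ in $L^2$. Since $g$ and $g_k$ have the same boundary data, $\ip{lg}{g_k}=\ip g{lg_k}$, and so $\ip{lv_k}{v_k}$ is bounded. These two properties persist if we replace each $v_k$ by a sufficiently close compactly supported function. We do so.

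Since $j_cv_k=j_cv=0$, variation of constants shows that $Dv_k\to Dv$ locally uniformly on $(a,c]$. Moreover $e[v_k]=\ip{lv_k}{v_k}$ is bounded. Hence $e[v]<\infty$, and $Dv_k\to Dv$ weakly in $L^2(P^{-1}dt)$. For a compatible pair $(f,z)$, Equation~\eqref{eq:compact} gives $\ip{lv_k}f=e(v_k,f-z)$. In the limit, $\ip{lv}f=e(v,f-z)$. Integrating Equation~\eqref{eq:picone} for the pairs $(v,f)$ and $(z,v)$, we obtain
\[
\big\{\ip{Dv}f-\ip v{Dz}\big\}(t)=\int_t^c\ip{lv}f-\int_t^c\ip{P^{-1}Dv}{D(f-z)}\longrightarrow0\quad(t\to a^+).
\]

Conversely, let $(g,y)$ be compatible and satisfy Equation~\eqref{eq:limit}. Take any $(\tau_af,z)\in\cR_a$. By the first part, $(f,z)$ is compatible and satisfies Equation~\eqref{eq:limit} too. We subtract the two limits and use $[u,v]=\ip{Du}v-\ip u{Dv}$. This gives $[g,f](a^+)=[y,z]$. So $(\tau_ag,y)$ is symplectically orthogonal to the Lagrangian subspace $\cR_a$, and hence belongs to it.
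\end{proof}

\begin{proof}[Proof of (b)]
By Equation~\eqref{eq:fields}, $\cY$ is principal exactly when it contains every $z\in\cS$ with $e[z]<\infty$.

Let $y\in\cP_a$. Choose $g$ with $(\tau_ag,y)\in\cR_a$, $\tau_ag\in F_a$ and $j_cg=0$. Then $g$ lies in the Friedrichs domain of $L_{(a,c)}$. So there are compactly supported $v_k\to g$ in $L^2$ that form a Cauchy sequence for $e$. The second identity in Equation~\eqref{eq:factor} identifies the limit of $Dv_k$ with $Dg$. Thus $e[g]<\infty$ and $e[g-v_k]\to0$. By (a), $e[y]<\infty$. If $\cY$ is principal, it follows that $\cP_a\subset\cY$, and so $\cY=\cP_a$.

Now take $\cY=\cP_a$, which has no focal points near $a$ by Section~\ref{sec:morse}. Let $z\in\cS$ have $e[z]<\infty$, and let $y,g,v_k$ be as above. By Equations~\eqref{eq:picone} and~\eqref{eq:compact},
\[
-\lim_{t\to a^+}\ip{Dz}g(t)=e(z,g)=\lim_ke(z,v_k)=0 .
\]
Equation~\eqref{eq:limit}, for the compatible pair $(0,z)$, then gives $\ip{Dz}y\to0$. Since $Dy=0$, the function $\ip{Dz}y$ is the constant $[z,y]$. So $z$ is orthogonal to $\cP_a$, that is, $z\in\cP_a$.
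\end{proof}

\begin{proof}[Proof of (c) and of the bound in (d)]
Constant sequences show that $(\tau_ay,y)\in\cR_a$ for all $y\in\cS\cap L^2(a,c)$. These pairs fill $\cR_a$ if $\dim\ker L^*_{(a,c)}=n+d_a$, and then $N_a=0$. This dimension is attained in the limit circle case. It is also attained if $L_{(a,c)}$ is Fredholm. Indeed, $L_{(a,c)}$ is injective, and it is a restriction of codimension $n+d_a$ of a self-adjoint Fredholm operator. In the limit point case $\beta_a=0$, so $\cR_a=0\oplus\cP_a$.

Since $N_a$ is isotropic, $\dim N_a\le d_a$. If $d_a=n$, we have just seen that $N_a=0$. So $\dim N_a\le n-1$ in all cases. The formula for the maximum is Lemma~\ref{lem:triple}(c).
\end{proof}

\section{Morse Index Theorem for general boundary conditions}\label{sec:general}

\begin{proof}[Proof of Theorem~\ref{thm:morse}(iii)]
Write $L=(L_{(a,c)}\oplus L_{(c,b)})_I$, where $I$ is the diagonal at $c$. Lemma~\ref{lem:reduction} and Equation~\eqref{eq:CR}, used at both ends, give $C(L)=\cC$. By Lemma~\ref{lem:friedrichs}, $F(L)=F_a\oplus F_b$. Since $\iota(N_a,F_a,F_a)=0$, part (ii) gives $\iMor(L)=\sum_tm_{\cP_a}(t)$. The formula now follows from Theorem~\ref{thm:abstract}.
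\end{proof}

Together with Theorem~\ref{thm:structure}(c), this gives the following.

\begin{cor}\label{cor:LP}
Let both endpoints be nonoscillatory. If both are limit point, then $\iMor(L)=\sum_tm_{\cP_a}(t)$. If $a$ is regular and $b$ is limit point, then for every Lagrangian $\Lambda\subset(\R^{2n},-\Omega)$,
\[
\iMor(L_\Lambda)=\sum_{t\in(a,b)}\dim\{y\in\cS:y(a)=y(t)=0\}+\iota(j_a\cP_b,\Lambda,\Lambda_D).
\]
\end{cor}

These are the formulas of \cite[Theorems 1.1 and 1.2]{OZ26} without hyperbolicity or convergence of the coefficients. The principal subspaces replace the unstable and stable ones.

\begin{rem}
Along a parabolic or hyperbolic motion of the $N$-body problem on $[0,\infty)$, the second variation in mass coordinates is $l=-d^2/dt^2+V(t)$ with $V(t)\to0$. Infinity is limit point, and zero belongs to the essential spectrum. For this reason \cite[Section 9]{HPW25} gives only the Dirichlet count. The end is nonoscillatory for hyperbolic motions, and for parabolic ones under the strict condition $\bar B(a)>-1/4$ of \cite[Theorem 7]{HPW25}. In these cases Corollary~\ref{cor:LP} gives the index for every boundary condition at $t=0$. We do not decide here whether a borderline parabolic end is oscillatory.
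\end{rem}

\section{A counterexample to the focal point count}\label{sec:example}

We now complete the proof of Theorem~\ref{thm:structure}(d). There is nothing to prove for $n=1$, so let $n\ge2$. On $(0,1)$ consider the functional
\[
\int_0^1\Big(\sum_{i=1}^{n-1}(u_i'-u_{i+1})^2+t^{2n}(u_n')^2\Big)\,dt .
\]
For $n=2$ this is the energy of a Timoshenko beam whose bending stiffness vanishes at one end. The coefficients are
\[
P=\operatorname{diag}(1,\dots,1,t^{2n}),\qquad Q=-E,\qquad R=E^TE,\qquad\text{where }Ex=(x_2,\dots,x_n,0).
\]
With $w=u^{[1]}$ and $w_0:=0$, we have
\[
w_i=u_i'-u_{i+1}\quad(i<n),\qquad w_n=t^{2n}u_n',\qquad(lu)_i=-w_i'-w_{i-1}.
\]
The Jacobi fields with $w\equiv0$ form the Lagrangian subspace
\[
\cY=\{(\pi,\pi',\dots,\pi^{(n-1)}):\pi\text{ a polynomial of degree}<n\},
\]
which has no focal points. For it $S=0$, and $e$ is the functional above. In particular (H1) and (H3) hold. A hat will denote the first $n-1$ components of a vector.

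\begin{prop}\label{prop:example}
We have $\beta_0\cong\R^{n-1}\oplus\R^{n-1}$ through $\tau_0u=(\hat w(0),\hat u(0))$. For a symmetric matrix $\Theta$ of size $n-1$, let $\Lambda_\Theta=\{\hat w(0)=\Theta\hat u(0)\}$. Then $\iota(N_0,\Lambda_\Theta,F_0)=\iMor(\Theta)$, and for every $\sigma\in(0,1]$,
\[
\iMor(L_{(0,\sigma),\Lambda_\Theta\oplus\Lambda_D})=\iMor(\Theta),\qquad\ker L_{(0,\sigma),\Lambda_\Theta\oplus\Lambda_D}=0 .
\]
\end{prop}

\begin{proof}
\emph{Boundary data.} Let $u\in\dom L^*$. By induction on $i$, each $w_i$ is in $H^1(0,1)$. Then $\hat u\in H^1(0,1)$ as well. We must have $w_n(0)=0$, since otherwise $|u_n|$ would grow like $t^{1-2n}$. By Hardy's inequality, $w_n/t\in L^2$.

For $u,v\in\dom L^*$, the contribution of the last components to $[u,v](t)$ is therefore integrable against $dt/t$. It also has a limit at $0$, because the full bracket and the other contributions do. So this limit is zero, and
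\[
[u,v](0^+)=\Omega(\tau_0u,\tau_0v).
\]
Affine functions with $u_n=0$ show that $\tau_0$ is onto. This identifies $\beta_0$, with the form $-\Omega$.

On $\dom L$ we have $\|\hat v\|_{H^1}^2\le\mathrm{const}\,(\ip{lv}v+\|v\|^2)$ and $\hat v(0)=0$. Hence $F_0$ is contained in $\{\hat u(0)=0\}$, and so equals it.

\emph{The threshold relation.} Let $\chi$ be smooth, equal to $1$ near $0$ and to $0$ on $[1,\infty)$. Let $\pi$ be a polynomial of degree at most $n-2$. Put
\[
\phi_\varepsilon(t)=\chi(t/\varepsilon)\pi(t),\qquad g_\varepsilon=(\phi_\varepsilon,\phi_\varepsilon',\dots,\phi_\varepsilon^{(n-1)}).
\]
For $g_\varepsilon$ we have $\hat w\equiv0$ and $w_n=t^{2n}\phi_\varepsilon^{(n)}$. Since $\phi_\varepsilon^{(j)}=O(\varepsilon^{-j})$ and $\phi_\varepsilon$ is supported in $[0,\varepsilon]$,
\[
\|lg_\varepsilon\|^2=O(\varepsilon^{2n-1}),\qquad\ip{lg_\varepsilon}{g_\varepsilon}=O(\varepsilon).
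\]
Also $\tau_0g_\varepsilon=(0,\zeta)$, where $\zeta=(\pi(0),\dots,\pi^{(n-2)}(0))$ is arbitrary. Thus the isotropic space $N_0$ contains the Lagrangian $\{\hat w(0)=0\}$, and equals it.

Each $y\in\cY$ is in $L^2$ and has $\tau_0y\in N_0$. So $\cR_0$ contains $N_0\oplus\cY$, and equals it by dimension. It follows that $\cY_0(\Lambda_\Theta)=\cY$.

\emph{The index.} Writing $(0,\zeta)=(\Theta\zeta,\zeta)+(-\Theta\zeta,0)$, we find $\qq[(0,\zeta)]=-\ip{\Theta\zeta}\zeta$. Moreover $N_0\cap\Lambda_\Theta\cong\ker\Theta$. So $\iota(N_0,\Lambda_\Theta,F_0)=\iMor(\Theta)$. Since $\cY$ has no focal points, Theorem~\ref{thm:morse}(ii) on $(0,\sigma)$ gives the Morse index. An element of the kernel would belong to $\cY_0(\Lambda_\Theta)=\cY$ and vanish at $\sigma$, so it is zero.
\end{proof}

\begin{rem}
For $\Theta<0$ the two sides of Equation~\eqref{eq:HPW} are $n-1$ and $0$. No other choice of Jacobi fields repairs the formula. Indeed, for any Lagrangian $\cY'\subset\cS$, the sum $\sum_{0<t<\sigma}m_{\cY'}(t)$ is either infinite or zero for all small $\sigma$, while the index stays equal to $n-1$.
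\end{rem}

\section{A spectral flow formula for SL-operators}\label{sec:sf}

We follow the usual reduction to an operator pencil, as in \cite{BF98,HPW25}, and we cut at an interior point, as in \cite{HPW26}. The new point is that the continuity of the Cauchy data is deduced from the path $T_s$ itself.

We use standard stability results \cite[Chapter IV, Sections 2 and 5]{Kat80}. Gap continuity is preserved when a norm-continuous bounded perturbation is added. Fredholmness and invertibility are open conditions in the gap topology, and the inverse is norm-continuous. Thus $\mathcal U=\{(s,r):T_s+r\text{ is Fredholm}\}$ is open in $[0,1]\times\R$ and contains $[0,1]\times\{0\}$. Let $\cM_{s,r}$ be defined like $\cM_s$, with $l_s+r$ in place of $l_s$.

\begin{lem}\label{lem:continuity}
For $(s,r)\in\mathcal U$, the space $\cM_{s,r}$ is Lagrangian and $\cM_{s,r}\cap\Delta\cong\ker(T_s+r)$. It depends continuously on $(s,r)$ and smoothly on $r$.
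\end{lem}

\begin{proof}
Let $A_s$ be the restriction of $T_s$ to $\{u:j_cu=0\}$, which has codimension $2n$. The domain of $A_s^*$ consists of the pairs $(u_-,u_+)$ in the two maximal domains with $(\tau_au_-,\tau_bu_+)\in\Lambda_s$. The boundary map is $\tau u=(j_cu_-,j_cu_+)$, and the Green form is $\Omega\oplus-\Omega$. So $\cM_{s,r}=\tau\ker(A_s^*+r)$.

By uniqueness for the initial value problem, $A_s+r$ is injective and $\tau$ is injective on $\ker(A_s^*+r)$. As $A_s+r$ is Fredholm of index $-2n$, this kernel has dimension $2n$. Its image is isotropic, hence Lagrangian. The description of $\cM_{s,r}\cap\Delta$ is immediate.

Fix $(s_0,r_0)\in\mathcal U$ and put $T=T_{s_0}+r_0$. Choose a compact interval $J$ in the interior of $K$, with $c$ in its own interior. Let $\Pi$ be the orthogonal projection onto $\ker T$, and put $B=\mathbf 1_J\Pi$. Suppose that $(T+B)v=0$. Pairing with $\Pi v$ shows that $\Pi v=0$ on $J$. Since $\Pi v$ solves the differential equation, $\Pi v=0$. Then $Tv=0$, and $v=\Pi v=0$. So the Fredholm operator $T+B$, of index zero, is invertible. Consequently
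\[
G_{s,r}=(T_s+r+B)^{-1}
\]
exists near $(s_0,r_0)$. It is norm-continuous in $(s,r)$ and smooth in $r$.

Let $u\in\ker(A^*_{s_0}+r_0)$. By patching, there is $v\in\dom T$ equal to $u$ outside $J$. The function $h=(T+B)v$ is supported in $J$. Since the range of $B$ is also supported in $J$, the function $v_{s,r}=G_{s,r}h\in\dom T_s$ solves $(l_s+r)v_{s,r}=0$ outside $J$. Continue its left and right parts up to $c$ as solutions. We get $u_{s,r}\in\ker(A_s^*+r)$, with $u_{s_0,r_0}=u$.

On each component of $K\setminus J$, take the basis of solutions of $(l_s+r)y=0$ normalized by its Cauchy data at $c$. This basis and its invertible $L^2$ Gram matrix are continuous in $(s,r)$ and smooth in $r$. The coordinates of $v_{s,r}$ in these two bases form the vector $\tau u_{s,r}$, which therefore has the same regularity. Letting $u$ run through a basis of $\ker(A^*_{s_0}+r_0)$, we obtain a local frame of $\cM_{s,r}$.
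\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sf}]
Fix $s$, and let $u_r=u_{s,r}$ be a family as in the last proof. It is continuous in $L^2$. Green's formula gives
\[
(\Omega\oplus-\Omega)(\tau u_{r_0},\tau u_r)=(r_0-r)\ip{u_{r_0}}{u_r}.
\]
So all crossing forms of $r\mapsto\cM_{s,r}$ are negative definite. For such a path, $\iCLM(\Delta,\cM_{s,r})$ is minus the sum of the intersection dimensions, with the final instant included and the initial one excluded \cite[Appendix A]{HPW25}. Whenever $\{s\}\times[0,\varepsilon]\subset\mathcal U$, we get
\[
-\iCLM(\Delta,\cM_{s,r},r\in[0,\varepsilon])=\sum_{0<r\le\varepsilon}\dim\ker(T_s+r)=\spfl(T_s+r,r\in[0,\varepsilon]).
\]

By compactness, we can divide $[0,1]$ into intervals $[s',s'']$, each with an $\varepsilon>0$ such that $[s',s'']\times[0,\varepsilon]\subset\mathcal U$ and $T_s+\varepsilon$ is invertible for $s\in[s',s'']$. The spectral flow and $-\iCLM$ are both additive and homotopy invariant \cite{BLP05,CLM94}. They agree on the vertical sides of the rectangle and vanish on its top side. Hence they agree on its bottom side. Summing over the intervals proves the theorem.
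\end{proof}

\begin{rem}\label{rem:bessel}
Let $T_s$ be the Friedrichs realization of $-d^2/dt^2+s/t^2+C_s(t)$ on $(0,1)$, where $C_s$ is bounded and uniformly continuous in $s\in[0,1]$. By Hardy's inequality, the forms have the common domain $H^1_0(0,1)$ and depend continuously on $s$. So $T_s$ is gap-continuous with compact resolvent, and Theorem~\ref{thm:sf} applies. At $s=3/4$ the origin passes from limit circle to limit point, and the Fredholm index of the minimal operator jumps from $-2$ to $-1$. The minimal operators are therefore not gap-continuous, so this path is outside the hypotheses of \cite[Theorem 1]{HPW25} and \cite[Theorem B]{HPW26}.
\end{rem}

\appendix
\section{The triple index with an isotropic argument}\label{app}

Let $\Lambda,F$ be Lagrangian and $N$ isotropic. The value $\qq[\ell+r]=\omega(\ell,r)$ does not depend on the decomposition, since two decompositions differ by an element of $\Lambda\cap F$. For $z=\ell+r$ and $z'=\ell'+r'$ in $N$, isotropy gives $\omega(\ell,r')=\omega(\ell',r)$. So the bilinear form of $\qq$ on $N\cap(\Lambda+F)$ is
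\[
\qq(z,z')=\omega(\ell,r')=\omega(\ell,z').
\]

\begin{lem}\label{lem:triple}
\begin{enumerate}
\item[\rm(a)] $N\cap\Lambda$ lies in the radical of $\qq|_{N\cap(\Lambda+F)}$, and $0\le\iota(N,\Lambda,F)\le\dim N$.
\item[\rm(b)] If $N$ is Lagrangian, then
\[
\iota(N,\Lambda,F)=\mathrm n_+(\qq|_{N\cap(\Lambda+F)})+\dim(N\cap F)-\dim(N\cap F\cap\Lambda).
\]
This is Duistermaat's triple index \cite{Dui76}, in the form used in \cite{ZWZ18,HPW25}.
\item[\rm(c)] Given $N$ and $F$, there is a Lagrangian $\Lambda$ with $\iota(N,\Lambda,F)=\dim N$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) For $z'\in N\cap\Lambda$ we can take $r'=0$. The bounds follow from Equation~\eqref{eq:iota}.

(b) The vector $z=\ell+r$ is in the radical exactly when $\ell\in(N\cap(\Lambda+F))^\omega=N+\Lambda\cap F$. So the radical is $N\cap\Lambda+N\cap F$. Now substitute in Equation~\eqref{eq:iota}.

(c) Choose a Lagrangian $G\supset N$ and a Lagrangian transversal to both $F$ and $G$. This gives coordinates $(p,x)$ in which $\omega=-\Omega$, $F=\{x=0\}$ and $G=\{x=\Sigma p\}$, with $\Sigma$ symmetric. Take $\Lambda=\{x=-\varepsilon p\}$, which is transversal to $F$. On $G$ we find
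\[
\qq[(p,\Sigma p)]=\ip{\Sigma p}p+\varepsilon^{-1}|\Sigma p|^2 .
\]
For small $\varepsilon>0$ this is nonnegative and $G\cap\Lambda=0$. Hence $\iota(N,\Lambda,F)=\dim N$.
\end{proof}

\end{document}
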